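\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Sn}{\mathbb{S}_{\cC}}
\newcommand{\Sy}{S_{\cC}}
\newcommand{\ob}{\overline{b}}
\newcommand{\od}{\overline{\Delta}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title[The duality spectral sequence of the Moore spectrum]{The algebraic duality spectral sequence of the mod $2$ Moore spectrum revisited}
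\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the Morava $E$-theory of a supersingular elliptic curve $\cC$ over $\F_4$, and let $\Sn^1$ be the norm one subgroup of its stabilizer group. Beaudry determined all differentials in the algebraic duality spectral sequence converging to $H^*(\Sn^1,E_*V(0))$. We give a short proof of her theorem. The collapse at $E_2$ and the reduction to the bottom row come from two facts: $v_1^3$ is a transfer from the center of $\Aut(\cC)$, and a normal complement of $\Aut(\cC)$ acts trivially modulo $(2,v_1^3)$. The bottom row needs only three coefficients of one identity between $2$-series. The cohomology ring of $\Aut(\cC)$ with coefficients in $E_*V(0)$ is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to reprove the main theorem of Beaudry \cite{Towards}. We recall what is needed to state it, and then explain how the two proofs differ. For its role in $K(2)$-local homotopy theory, see \cite{Towards,BGH}.

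\subsection{Background}\label{sec:background}

The prime is $2$ throughout. Let $\cC$ be the curve $y^2+y=x^3$ over $\F_4$, with formal group law $F_{\cC}$. Its Morava $E$-theory has coefficients
\[E_*=\W[\![u_1]\!][u^{\pm1}],\qquad \W=W(\F_4),\qquad |u_1|=0,\quad |u|=-2.\]
The stabilizer group $\Sn=\Aut(F_{\cC})$, which is isomorphic to $\mathbb S_2$, acts on $E_*$. Let $\Sn^1$ be the subgroup of elements of determinant $\pm1$. For the mod $2$ Moore spectrum $V(0)$, put
\[M=E_*V(0)=\F_4[\![u_1]\!][u^{\pm1}].\]
The continuous cohomology $H^*(\Sn^1,M)$ is the input of the descent spectral sequence for $E^{h\Sn^1}\wedge V(0)$.

The group $\Sn^1$ contains $G_{24}=\Aut(\cC)=Q_8\rtimes C_3$. Write $Q_8=\langle i,j\rangle$, $C_3=\langle\omega\rangle$, $C_2=\{\pm1\}$ and $C_6=C_2\times C_3$. The subgroup $\Z_2[\omega]^\times$ of $\Sn$ is commutative and contains $C_6$, as well as
\[\pi=1+2\omega,\qquad \alpha=\frac{1-2\omega}{\sqrt{-7}},\qquad\text{where }\sqrt{-7}\equiv1\bmod4.\]
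Here $\det\alpha=-1$. Let $G_{24}'=\pi G_{24}\pi^{-1}$. Let $\Sy^1$ be the $2$-Sylow subgroup of $\Sn^1$ and $I$ the augmentation ideal of $\Z_2[\![\Sy^1]\!]$. Finally, set
\[\Tr=1+i+j+ij,\qquad \Tr'=\pi\Tr\pi^{-1}.\]
The spectral sequence that we study is defined by the following resolution.

\begin{thm}[Goerss--Henn--Mahowald--Rezk, Beaudry {\cite[Theorems 1.2.1 and 1.2.6]{Res}}]\label{thm:res}
Put $F_0=G_{24}$, $F_1=F_2=C_6$ and $F_3=G_{24}'$. Let $\sC_p=\Z_2[\![\Sn^1/F_p]\!]$, with canonical generator $e_p$. There is an exact complex of $\Z_2[\![\Sn^1]\!]$-modules
\[0\to\sC_3\xrightarrow{\partial_3}\sC_2\xrightarrow{\partial_2}\sC_1\xrightarrow{\partial_1}\sC_0\to\Z_2\to0\]
in which
\[\partial_1e_1=(1-\alpha)e_0,\qquad \partial_2e_2=\Theta e_1,\qquad \partial_3e_3=\Tr'(1-\alpha^{-1})e_2,\]
for an element $\Theta$ of $\Z_2[\![\Sy^1]\!]$ congruent to $1+\alpha$ modulo $(2,I^2)$.
\end{thm}

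This is the normalization of the maps used in \cite{Towards}; a sharper form is recorded in \cite[Section 3]{BBH}. Any such resolution will do. For a profinite module $N$ it gives the \emph{algebraic duality spectral sequence}, or ADSS,
\[E_1^{p,q}=\Ext^q_{\Z_2[\![\Sn^1]\!]}(\sC_p,N)\cong H^q(F_p,N)\Longrightarrow H^{p+q}(\Sn^1,N),\]
with $d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$. The coefficients are $M$ unless we say otherwise.

\subsection{Statement of results}

In $M$, put
\[v_1=u_1u^{-1},\qquad v_2=u^{-3},\qquad \Delta=v_2(v_2+v_1^3)^3,\qquad \Delta'=\pi\Delta.\]
The element $v_1$ is invariant. Let $\eta\in H^1(\Sn,M)$ be its mod $2$ Bockstein. Let $k\in H^4(\Sn,\F_2)$ be the periodicity class of $G_{24}$, pulled back along the retraction of Section~\ref{sec:K}. Let $h$ generate $H^1(C_6,\F_2)$. For $q=4m+s$ with $0\le s\le3$, we write
\[\theta_q=k^m\eta^s.\]
The word \emph{torsion} means $v_1$-power torsion, unless another meaning is specified. A \emph{basis} of a graded $\F_4[v_1]$-module is a topological one: each homogeneous element is a unique $v_1$-adically convergent combination of its members.

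\begin{thm}[Beaudry {\cite[Theorem 1.2.1]{Towards}}]\label{thm:main}
The ADSS with coefficients in $M$ has the following properties.
\begin{enumerate}[(a)]
\item It is a spectral sequence of $\F_4[v_1,\eta,k]/(\eta^4-v_1^4k)$-modules.
\item The modules $E_1^{0,0},\dots,E_1^{3,0}$ have bases $\{\Delta_n\}$, $\{b_n\}$, $\{\ob_n\}$, $\{\od_n\}$, indexed by $n\in\Z$, with
\[\Delta_n\equiv\Delta^n,\qquad b_n\equiv\ob_n\equiv v_2^n,\qquad \od_n\equiv(\Delta')^n \pmod{v_1}.\]
For $r\ge0$ and $t\in\Z$,
\begin{align*}
d_1\Delta_{2^r(1+2t)}&=v_1^{6\cdot2^r}\,b_{2^{r+1}(1+4t)},\\
d_1b_{2^r(3+4t)}&=v_1^{3\cdot2^r}\,\ob_{2^{r+1}(1+2t)},\\
d_1b_{1+2^{r+2}(1+2t)}&=v_1^{3\cdot2^{r+1}}\,\ob_{1+2^{r+1}(1+4t)},\\
d_1\ob_{1+2^{r+1}(3+4t)}&=v_1^{3(2^{r+1}+1)}\,\od_{2^r(1+2t)},
\end{align*}
and $d_1$ vanishes on the other basis elements.
\item For $q>0$, a differential $d_1$ on $E_1^{p,q}$ is non-zero exactly when linearity over $v_1$ and $\eta$ forces this. Explicitly, let $T^{p,q}$ be the torsion submodule of $E_1^{p,q}$. Then
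\[E_1^{p,q}=\theta_qE_1^{p,0}\oplus T^{p,q}\quad(p=0,3),\qquad E_1^{p,q}=h^qE_1^{p,0}\quad(p=1,2).\]
The map $d_1$ vanishes on $T^{0,q}$, and for $x\in E_1^{p,0}$ and $q=4m+s$,
\begin{align*}
d_1(\theta_qx)&=v_1^sh^q\,d_1x &&(p=0),\\
d_1(h^qx)&=h^q\,d_1x &&(p=1),\\
d_1(h^qx)&=\theta_q\,(v_1^{-s}d_1x) &&(p=2).
\end{align*}
\item All $d_r$ with $r\ge2$ vanish. Thus $E_2=E_\infty$.
\end{enumerate}
\end{thm}

The $E_\infty$-term can be read off at once; compare \cite[Theorem 1.2.2]{Towards}.

\begin{cor}
Let $q=4m+s$. In each internal degree, $E_\infty^{*,q}$ is the product of $T^{0,q}$, $T^{3,q}$, the free $\F_4[v_1]$-module on
\[\theta_q\Delta_0,\quad h^qb_0,\quad h^qb_1,\quad h^q\ob_0,\quad h^q\ob_1,\quad \theta_q\od_0,\]
and the cyclic modules with the following generators and annihilators, for $r\ge0$ and $t\in\Z$:
\begin{align*}
&h^qb_{2^{r+1}(1+4t)},\ (v_1^{6\cdot2^r+s}); && h^q\ob_{2^{r+1}(1+2t)},\ (v_1^{3\cdot2^r});\\
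&h^q\ob_{1+2^{r+1}(1+4t)},\ (v_1^{3\cdot2^{r+1}}); && \theta_q\od_{2^r(1+2t)},\ (v_1^{3(2^{r+1}+1)-s}).
\end{align*}
\end{cor}

The modules $T^{0,q}\cong T^{3,q}$ pass unchanged from $E_1$ to $E_\infty$. They are listed in Henn's appendix to \cite{Towards}, following Hopkins and Mahowald (see \cite{Bauer}). We never need that list.

To our knowledge, the proof in \cite{Towards} is the only one in the literature. The later papers \cite{BGH,BBGHPS} quote the result, and \cite[Section 3]{BBGHPS} presents the collapse as a fact known by computation. The argument given here is simpler in three respects.
\begin{enumerate}[(1)]
\item The calculation of the ring $H^*(G_{24},M)$ is replaced by a transfer argument of one paragraph (Proposition~\ref{prop:E1}).
\item In \cite{Towards}, higher differentials are excluded using a case analysis of possible targets, a mod $2$ Bockstein, a second spectral sequence for $\Sn^1/C_2$ and a cochain calculation. We use only that the ADSS splits modulo $v_1^3$ (Lemma~\ref{lem:split}). The resulting proof of (c) and (d) is independent of (b).
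\item The recursive approximation of the action in \cite[Section 6]{Towards}, used there modulo $u_1^9$, is replaced by one page of calculation, which gives the action of $\alpha$ modulo $u_1^4$. The class $\ob_1$ is obtained from $b_1$ directly, with no limiting process.
\end{enumerate}
Apart from Theorem~\ref{thm:res} and the group theory of $\Sn$ from \cite{Res}, we use only standard facts on formal groups, elliptic curves and finite groups. No lemma of \cite{Towards} is assumed.

Several ideas are borrowed. Except for $\ob_1$, the basis elements in (b) are Beaudry's, as is the use of the approximate invariance of $\Delta$. Her construction of $b_1$ from $c_4$ goes back to Mahowald and Rezk \cite{MR}, and the invariance of $v_1^4+8v_1v_2$ modulo $16$ is familiar from \cite{MRW}. Extracting the action from the $p$-series is the method of Henn, Karamanov and Mahowald \cite{HKM}. Henn's appendix constructs the torsion generators as $v_1$-Bocksteins. For constant coefficients, the retraction onto $G_{24}$ is used in \cite{BGH,BBGHPS}, where one also finds products with the character $\chi$ of Lemma~\ref{lem:ob1}. Related computations by the chromatic spectral sequence are due to Shimomura and Wang \cite{Shi,SW}, and Peterson and VanKoughnett \cite{PV} have recently revisited the case of large primes.

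\subsection{Organization of the paper}

Section~\ref{sec:group} fixes conventions and states what we need about the action on $E_*$. Section~\ref{sec:ADSS} treats the $E_1$-term and the reduction modulo $v_1^3$. The differentials are computed in Section~\ref{sec:comp}. Section~\ref{sec:action} proves the statements about the action, using nothing beyond Sections~\ref{sec:def} and \ref{sec:K}.

\section{Morava $E$-theory and the stabilizer group}\label{sec:group}

\subsection{The universal deformation}\label{sec:def}

As in \cite{Towards}, we use Strickland's model. The graded formal group law $F$ over $E_*$ is that of the curve
\[y^2+a_1xy+a_3y=x^3,\qquad a_1=3u_1u^{-1},\quad a_3=(u_1^3-1)u^{-3}.\]
By Lubin--Tate theory \cite{LT}, a power series $g\in\Sn$ determines a unique pair consisting of a continuous graded $\W$-algebra automorphism $x\mapsto gx$ of $E_*$ and a strict isomorphism $\varphi_g\colon gF\to F$, subject to
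\begin{equation}\label{eq:LT}
gu\equiv g'(0)u,\qquad \varphi_g(z)\equiv u\,g\!\left(\frac{z}{g'(0)u}\right)\pmod{(2,u_1)}.
\end{equation}
This is the left action of $\Sn$.

The element $-1$ acts on $E_{2n}$ by $(-1)^n$, hence trivially on $M$. We have $\omega(z)=\zeta z$ for a primitive cube root of unity $\zeta$. Multiplying both $u$ and $u_1$ by $\zeta$ fixes $a_1$ and $a_3$, so this is the action of $\omega$. Consequently:
\begin{equation}\label{eq:C3}
\text{a $C_3$-invariant of degree $2n$, with $n\equiv a \bmod 3$ and $0\le a\le2$, is divisible by $u_1^a$.}
\end{equation}
This holds both in $E_*$ and in $M$.

By the Serre--Tate theorem \cite[Theorem 2.9.1]{KM}, deforming $\cC$ is equivalent to deforming $F_{\cC}$. For $g\in G_{24}$, the map $\varphi_g$ therefore comes from an isomorphism of elliptic curves, which preserves the invariant differential because $\varphi_g$ is strict. Hence $G_{24}$ fixes the modular forms
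\[c_4=a_1^4-24a_1a_3\qquad\text{and}\qquad a_3^3(a_1^3-27a_3).\]
In $M$ we have $a_1=v_1$ and $a_3=v_2+v_1^3$, so the second form reduces to $\Delta$. Put
\[w=u^{-1},\qquad D=w^4+v_1^3w,\qquad\text{so that}\quad v_2=w^3,\quad \Delta=D^3.\]

\subsection{The subgroup $K$}\label{sec:K}

The ring $\cO=\End(F_{\cC})$ is generated over $\Z_2[\omega]$ by the Frobenius $\xi(z)=z^2$, and $\xi^2=-2$. The $2$-Sylow subgroup of $\Sn=\cO^\times$ is $\Sy=1+\xi\cO$. Let $K$ be the closed subgroup generated by $\alpha$ and $1+\xi^3\cO$, and let $K^1=K\cap\Sn^1$. Thus $\alpha\in K^1$ and $K\subseteq1+2\cO$. By \cite[Section 2.5]{Res}, $K$ is normal and
\[\Sn=K\rtimes G_{24},\qquad \Sn^1=K^1\rtimes G_{24}.\]
It follows that $\Sn^1=K^1\rtimes G_{24}'$ and $\Sy^1=K^1\rtimes Q_8$. The class $k$ is pulled back along $\Sn\to\Sn/K\cong G_{24}$.

\subsection{The action modulo $2$}

The next proposition contains everything else that we use about the action. It is proved in Section~\ref{sec:action}.

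\begin{prop}\label{prop:action}\leavevmode
\begin{enumerate}[(a)]
\item $\Sn$ fixes $v_1\in M$, and $\Sy$ acts trivially on $M/v_1$.
\item $K$ acts trivially on $M/v_1^3$, and $\alpha v_2\equiv v_2+v_1^3$ modulo $v_1^4$.
\item There is an isomorphism $c\colon Q_8/C_2\to\F_4$ such that $gw=w+c(g)v_1$ in $M$.
\item In $E_*$ we have $\alpha c_4-c_4=16B$, with $B\equiv v_1v_2$ modulo $(2,u_1^2)$.
\end{enumerate}
\end{prop}

The module $M$ and its modules of invariants are torsion free and degreewise $v_1$-adically complete. In each of them, a homogeneous family is therefore a basis as soon as it is one modulo $v_1$. Also, an invariant which is divisible by $v_1$ in $M$ has an invariant quotient. For example, $\{v_2^n\}$ is a basis of $M^{C_6}$.

\begin{cor}\label{cor:trace}
The powers of $\Delta$ form a basis of $M^{G_{24}}$. Moreover,
\[\Tr(M)\subseteq v_1^3M\qquad\text{and}\qquad \Tr(v_2)=v_1^3.\]
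\end{cor}

\begin{proof}
By Proposition~\ref{prop:action}(c), $Q_8$ fixes $D$. Let $A$ be the degreewise closure of $\F_4[v_1,D^{\pm1}]$ in $M$. Since $D\equiv w^4$ modulo $v_1$, the ring $M$ is free over $A$ on $1,w,w^2,w^3$. A polynomial over $A$ of degree at most $3$ which takes a single value at the four points $w+cv_1$, $c\in\F_4$, is constant. Hence $M^{Q_8}=A$. As $\omega D=\zeta^{-1}D$, the first claim follows. The map $\Tr$ is $A$-linear, and $\Tr(w^n)=\sum_{c\in\F_4}(w+cv_1)^n$ equals $0$ for $0\le n\le2$ and $v_1^3$ for $n=3$.
\end{proof}

Applying $\pi$, we see that the powers of $\Delta'$ form a basis of $M^{G_{24}'}$. Note that $\Delta'\equiv\Delta\equiv v_2^4$ modulo $v_1$.

\section{The algebraic duality spectral sequence}\label{sec:ADSS}

\subsection{Preliminaries}

The ADSS is the hyper-Ext spectral sequence of the complex $\sC_*$. In particular, it is natural in the coefficients, and its edge map to $E_1^{0,*}$ is restriction to $G_{24}$. Classes restricted from $\Sn^1$ are thus permanent cycles. Cup product makes the ADSS a spectral sequence of modules over $H^*(\Sn^1,M)$, which acts on $E_1^{p,*}$ through restriction to $F_p$. The bottom row is the continuous, $\F_4[v_1]$-linear complex
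\begin{equation}\label{eq:row}
M^{G_{24}}\xrightarrow{\ 1+\alpha\ }M^{C_6}\xrightarrow{\ \Theta\ }M^{C_6}\xrightarrow{\ \Tr'(1+\alpha^{-1})\ }M^{G_{24}'},
\end{equation}
and the kernel of its first map is $H^0(\Sn^1,M)$.

\subsection{The $E_1$-term}

Since $C_2$ acts trivially, $H^q(C_2,M)=h^qM$ and $H^q(C_6,M)=h^qM^{C_6}$. Both are torsion free. The element $-1$ negates any lift of $v_1$ to $E_*$, so $\eta$ restricts to $v_1h$.

Multiplication by $k$ is an isomorphism on the Tate cohomology of any $\F_2[G_{24}]$-module, and likewise for subgroups of $G_{24}$ \cite[VI.9]{Brown}. So $k$ restricts to $h^4$, and $\theta_q$ restricts to $v_1^sh^q$ when $q=4m+s$.

\begin{prop}\label{prop:E1}
Let $p=0$ or $3$. Then $E_1^{p,q}=\theta_qE_1^{p,0}\oplus T^{p,q}$. The first summand is free of rank one over $E_1^{p,0}$, and $v_1^3T^{p,q}=0$. The relation $\eta^4=v_1^4k$ holds in $E_1^{p,4}$.
\end{prop}

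\begin{proof}
The classes $v_1$, $\eta$ and $k$ come from $\Sn$, so conjugation by $\pi$ reduces us to $p=0$. Let $\res$ and $\tr$ be restriction and transfer for $C_2\subseteq G_{24}$. Since $C_2$ is central, $\res$ takes values in $h^qM^{G_{24}}$, and
\begin{equation}\label{eq:restr}
\res\tr(h^qy)=h^q\Tr\big((1+\omega+\omega^2)y\big).
\end{equation}
In particular $\tr(v_2)=v_1^3$, by Corollary~\ref{cor:trace}. Therefore
\[v_1^3x=\tr(v_2\res x)\]
for every class $x$. The target of $\res$ is torsion free, so $\ker(\res)=T^{0,q}$, and $v_1^3$ kills this module.

To get the splitting, it suffices to show that the image of $\res$ is divisible by $v_1^s$, for then it is generated by $\res\theta_q$. This is vacuous if $s=0$. Otherwise, multiplication by $\eta^{3-s}$ reduces us to $s=3$. In that case periodicity identifies $\tr$ with the transfer on $\widehat H^{-1}$. The norm elements of $C_2$ and $G_{24}$ both act on $M$ by zero, so this transfer is the projection of $M$ onto its $G_{24}$-coinvariants. Hence $\tr$ is onto, and the divisibility follows from \eqref{eq:restr} and Corollary~\ref{cor:trace}.

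Finally, $E_1^{0,4}\cong\widehat H^0(G_{24},M)=M^{G_{24}}$ is torsion free. So $\res$ is injective on it, and $\eta^4$ and $v_1^4k$ both restrict to $v_1^4h^4$.
\end{proof}

The class $\eta^4-v_1^4k$ now restricts to zero on every $F_p$. This proves Theorem~\ref{thm:main}(a).

\subsection{Reduction modulo $v_1^3$}

\begin{lem}\label{lem:split}
Let $N$ be a profinite $\Z_2[\![\Sn^1]\!]$-module on which $K^1$ acts trivially. Then $H^*(\Sn^1,N)\to H^*(G_{24},N)$ is onto. In the ADSS for $N$, all differentials into the column $p=3$ are zero.
\end{lem}

\begin{proof}
Put $\Gamma=\Sn^1/K^1$. Each $F_p$ injects into $\Gamma$, and $G_{24}$ maps isomorphically. Inflation from $\Gamma$ therefore splits the restriction map.

The $K^1$-coinvariants of $\sC_*$ form a complex $\overline{\sC}_*$ with terms $\Z_2[\Gamma/F_p]$. Inflation maps the hyper-Ext spectral sequence
\[E_1^{p,q}=\Ext^q_{\Z_2[\Gamma]}(\overline{\sC}_p,N)\]
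of this complex to the ADSS. Under Shapiro's lemma, the map of $E_1$-terms is the identity of $H^q(F_p,N)$. So the two spectral sequences are isomorphic. But $\alpha\in K^1$, so $\partial_3$ induces zero on coinvariants. Thus $\overline{\sC}_3$ is a direct summand of the complex $\overline{\sC}_*$, and the column $p=3$ is a direct summand of the spectral sequence.
\end{proof}

\begin{prop}\label{prop:ends}
The following hold in the ADSS for $M$.
\begin{enumerate}[(a)]
\item Every element of $T^{0,q}$ is restricted from $H^q(\Sn^1,M)$.
\item The values of $d_1$ and $d_2$ in the column $p=3$ are represented by elements of $v_1^3E_1^{3,*}$. Moreover, $v_1^3E_1^{3,q}$ lies in the torsion free module $\theta_qE_1^{3,0}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:action}(b), the lemma applies to $N=M/v_1^3$. Let $\delta$ denote the connecting maps of
\[0\to M\xrightarrow{v_1^3}M\to N\to0.\]
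If $x\in T^{0,q}$, then $v_1^3x=0$, so $x=\delta y$ for some $y\in H^{q-1}(G_{24},N)$. Extend $y$ to a class $\tilde y$ on $\Sn^1$. Then $\delta\tilde y$ restricts to $x$, which gives (a).

By naturality and the lemma, a representative in $H^*(G_{24}',M)$ of a value of $d_1$ or $d_2$ maps to zero in $H^*(G_{24}',N)$. It is therefore a multiple of $v_1^3$. The last assertion follows from Proposition~\ref{prop:E1}.
\end{proof}

\section{Computation of the $E_\infty$-term}\label{sec:comp}

We first compute the three maps of \eqref{eq:row}, with $r\ge0$ and $t\in\Z$ throughout. It is enough to find leading terms, because of the following observation. If $d_1x\equiv v_1^ay$ modulo $v_1^{a+1}$, then $v_1^{-a}d_1x$ is an invariant congruent to $y$ modulo $v_1$. It is a $d_1$-cycle, since $d_1^2=0$ and the bottom row is torsion free.

\subsection{The differential $d_1\colon E_1^{0,0}\to E_1^{1,0}$}

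\begin{lem}\label{lem:Delta}
Let $n=2^r(1+2t)$. Then $\Sy^1$ fixes $\Delta^n$ modulo $v_1^{6\cdot2^r}$, and
\[(1+\alpha)\Delta^n\equiv v_1^{6\cdot2^r}v_2^{2^{r+1}(1+4t)}\pmod{v_1^{6\cdot2^r+1}}.\]
\end{lem}

\begin{proof}
For $g\in K$, write $gv_2=v_2+v_1^3y$. From $\Delta=v_2^4+v_1^3v_2^3+v_1^6v_2^2+v_1^9v_2$ we get
\[g\Delta\equiv\Delta\,(1+v_1^6v_2^{-2}y)\pmod{v_1^7}.\]
Raising to the odd power $1+2t$ and then squaring $r$ times gives
\[g\Delta^n\equiv\Delta^n+v_1^{6\cdot2^r}v_2^{4n-2^{r+1}}y^{2^r}\pmod{v_1^{6\cdot2^r+1}}.\]
For $g=\alpha$ we have $y\equiv1$ modulo $v_1$. The first claim follows because $\Sy^1=K^1Q_8$ and $Q_8$ fixes $\Delta$.
\end{proof}

We set
\[\Delta_n=\Delta^n,\qquad b_{2^{r+1}(1+4t)}=v_1^{-6\cdot2^r}d_1\Delta_{2^r(1+2t)}.\]
Clearly $d_1\Delta_0=0$.

\subsection{The differential $d_1\colon E_1^{1,0}\to E_1^{2,0}$}

The element $b_0=1$ is a cycle, because $\Theta$ has even augmentation.

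\begin{lem}\label{lem:b1}
There is a cycle $b_1\in E_1^{1,0}$ of degree $6$ with $b_1\equiv v_2$ modulo $v_1$.
\end{lem}

\begin{proof}
In the ADSS for $E_*$, Proposition~\ref{prop:action}(d) says that $d_1c_4=-16B$. As $E_*$ has no $2$-torsion, $B$ is a $C_6$-invariant $d_1$-cycle. Reduce it modulo $2$ and divide by $v_1$.
\end{proof}

\begin{lem}\label{lem:three}
For $n=2^r(3+4t)$, we have $\Theta v_2^n\equiv v_1^{3\cdot2^r}v_2^{2^{r+1}(1+2t)}$ modulo $v_1^{3\cdot2^r+1}$.
\end{lem}

\begin{proof}
Elements of $\Z_2[\![\Sy^1]\!]$ commute with squaring on $M$, so we may assume $r=0$. Write $v_2^n=w\cdot w^{8+12t}$. The second factor is a fourth power, so $\Sy^1$ fixes it modulo $v_1^4$. For $g\in\Sy^1=K^1Q_8$, Proposition~\ref{prop:action} gives $(g-1)w\in\F_4v_1+v_1^3M$. Therefore
\[(g-1)v_2^n\in\F_4\,v_1w^{8+12t}+v_1^3M.\]
Every element on the right is fixed by $\Sy^1$ modulo $v_1^4$. Hence $I^2v_2^n\subseteq v_1^4M$, and
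\[\Theta v_2^n\equiv v_2^n+(v_2+v_1^3)^n\equiv v_1^3v_2^{n-1}\pmod{v_1^4}.\qedhere\]
\end{proof}

\begin{lem}\label{lem:leibniz}
For $n=2^r(1+2t)$, we have $\Theta(b_1\Delta^n)\equiv v_1^{6\cdot2^r}v_2^{1+2^{r+1}(1+4t)}$ modulo $v_1^{6\cdot2^r+1}$.
\end{lem}

\begin{proof}
Put $a=6\cdot2^r$ and work modulo $v_1^{a+1}$. For $g\in\Sy^1$, the element $(g-1)\Delta^n$ is divisible by $v_1^a$, and $gb_1-b_1$ is divisible by $v_1$. So
\[g(b_1\Delta^n)\equiv(gb_1)\Delta^n+b_1(g-1)\Delta^n.\]
Extend linearly in $g$. Since $\Theta$ has even augmentation and $\Theta b_1=0$, this gives $\Theta(b_1\Delta^n)\equiv b_1\Theta\Delta^n$. Moreover $I^2\Delta^n\subseteq v_1^{a+1}M$, so $\Theta\Delta^n\equiv(1+\alpha)\Delta^n$. Now apply Lemma~\ref{lem:Delta}.
\end{proof}

We set
\begin{align*}
b_{2^r(3+4t)}&=v_2^{2^r(3+4t)}, & \ob_{2^{r+1}(1+2t)}&=v_1^{-3\cdot2^r}d_1b_{2^r(3+4t)},\\
b_{1+2^{r+2}(1+2t)}&=b_1\Delta^{2^r(1+2t)}, & \ob_{1+2^{r+1}(1+4t)}&=v_1^{-6\cdot2^r}d_1b_{1+2^{r+2}(1+2t)}.
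\end{align*}
Every integer other than $0$ and $1$ has exactly one of the forms $2^{r+1}(1+4t)$, $2^r(3+4t)$ and $1+2^{r+2}(1+2t)$, with unique $r$ and $t$. So each $b_n$ has been defined once.

\subsection{The differential $d_1\colon E_1^{2,0}\to E_1^{3,0}$}

The element $\ob_0=1$ is a cycle. Next we multiply $b_1$ by the sign of the determinant.

\begin{lem}\label{lem:ob1}
There is a cycle $\ob_1\in E_1^{2,0}$ of degree $6$ with $\ob_1\equiv v_2$ modulo $v_1$.
\end{lem}

\begin{proof}
Define $\chi\colon\Sn^1\to\F_2$ by $\det g=(-1)^{\chi(g)}$. Then $\chi(\alpha)=1$. Also $\chi$ vanishes on every $F_p$, because $G_{24}$ has no quotient of order $2$. Let $g\in\Sn^1$ act on $M[\epsilon]=M\otimes\F_2[\epsilon]/(\epsilon^2)$ by $g\otimes(1+\chi(g)\epsilon)$. The bottom row of the ADSS for $M[\epsilon]$ has terms $M^{F_p}[\epsilon]$. Its differential $d$ is $\epsilon$-linear and reduces to $d_1$ modulo $\epsilon$. Hence $db_1=\epsilon\ob_1$ for some $\ob_1\in E_1^{2,0}$, and
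\[0=d^2b_1=\epsilon\,d_1\ob_1.\]
On $M[\epsilon]/v_1$, an element $g$ of $\Sy^1$ acts as multiplication by $1+\chi(g)\epsilon$. So $I^2$ acts as zero and $\Theta$ acts as $\epsilon$. Thus $\ob_1\equiv b_1$ modulo $v_1$.
\end{proof}

\begin{lem}\label{lem:last}
Let $y=\ob_{1+2^{r+1}(1+4t)}$ and $n=2^r(1+2t)$. Then
\[d_1\big(y\,(\Delta')^{2^r}\big)\equiv v_1^{6\cdot2^r+3}(\Delta')^n\pmod{v_1^{6\cdot2^r+4}}.\]
\end{lem}

\begin{proof}
Put $f=(\Delta')^{2^r}$. We have
\[(1+\alpha^{-1})(yf)=f\cdot(1+\alpha^{-1})y+(\alpha^{-1}y)\cdot(1+\alpha^{-1})f.\]
The map $\Tr'$ commutes with multiplication by $f$, so it sends the first term to $f\,d_1y=0$. Since $(1+\alpha^{-1})f=\pi\alpha^{-1}(1+\alpha)\Delta^{2^r}$, Lemma~\ref{lem:Delta} shows that the second term is $v_1^{6\cdot2^r}x$, where
\[x\equiv y\,v_2^{2^{r+1}}\equiv v_2^{1+4n}\pmod{v_1}.\]
Thus $\pi^{-1}x\equiv v_2\Delta^n$ modulo $v_1$. By Corollary~\ref{cor:trace}, $\Tr(\pi^{-1}x)\equiv v_1^3\Delta^n$ modulo $v_1^4$. Applying $\pi$ finishes the proof.
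\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Set $\od_0=1$ and
\begin{align*}
\ob_{1+2^{r+1}(3+4t)}&=\ob_{1+2^{r+1}(1+4t)}\,(\Delta')^{2^r},\\
\od_{2^r(1+2t)}&=v_1^{-3(2^{r+1}+1)}\,d_1\ob_{1+2^{r+1}(3+4t)}.
\end{align*}
Every integer other than $0$ and $1$ has exactly one of the forms $2^{r+1}(1+2t)$, $1+2^{r+1}(1+4t)$ and $1+2^{r+1}(3+4t)$. So all four families are now defined. The preceding lemmas give the stated congruences, and hence the families are bases. The four formulas for $d_1$ hold by definition. Each remaining basis element is either one of the cycles $\Delta_0,b_0,b_1,\ob_0,\ob_1$, or a boundary divided by a power of $v_1$, hence a cycle.
\end{proof}

\subsection{The differentials $d_1$ for $q>0$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The description of $E_1^{p,q}$ is in Section~\ref{sec:ADSS}. The differential $d_1$ takes values in a torsion free module: this is all of $E_1^{p+1,q}$ if $p=0,1$, and it is $\theta_qE_1^{3,0}$ if $p=2$, by Proposition~\ref{prop:ends}(b). In particular $d_1$ kills $T^{0,q}$.

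For $x\in E_1^{p,0}$, linearity gives $d_1(\theta_qx)=\theta_qd_1x$. Since $\theta_q$ acts on the two middle columns as $v_1^sh^q$, this is the formula for $p=0$. For $p=1,2$ it reads $v_1^sd_1(h^qx)=\theta_qd_1x$, and we may cancel $v_1^s$. When $p=2$, the element $v_1^{-s}d_1x$ exists by Proposition~\ref{prop:ends}(b).

Finally, any $x\in E_1^{p,q}$ satisfies $v_1^ax=\eta^qy$ for some $a\ge0$ and $y\in E_1^{p,0}$, by Proposition~\ref{prop:E1}. Linearity forces $v_1^ad_1x=\eta^qd_1y$. Since the image of $d_1$ is torsion free, $d_1x\ne0$ exactly when the right side is non-zero.
\end{proof}

\subsection{Higher differentials}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
There are only four columns. So it suffices to treat the differentials leaving the column $p=0$ and the maps $d_2\colon E_2^{1,q}\to E_2^{3,q-1}$.

By part (c), the $d_1$-cycles in $E_1^{0,q}$ form the module
\[\theta_qH^0(\Sn^1,M)\oplus T^{0,q}.\]
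The first summand is visibly restricted from $\Sn^1$, and so is the second by Proposition~\ref{prop:ends}(a). All these classes are permanent cycles.

By part (c) again, the $d_1$-cycles in $E_1^{1,q}$ are the elements $h^qb$ with $b$ a cycle in $E_1^{1,0}$. We show that $d_2(h^qb)=0$. By \eqref{eq:C3} and $v_1$-linearity, we may assume that the degree of $b$ is divisible by $6$. We induct on $q$, the target being zero for $q=0$. For $q>0$, represent $d_2(h^qb)$ by $x\in v_1^3E_1^{3,q-1}$, using Proposition~\ref{prop:ends}(b). In $E_2$ we have
\[v_1d_2(h^qb)=\eta\,d_2(h^{q-1}b)=0.\]
Hence $v_1x=d_1y$ for some $y\in E_1^{2,q-1}$ of internal degree congruent to $2$ modulo $6$. By \eqref{eq:C3}, $y=v_1y'$ with $y'\in E_1^{2,q-1}$. The element $x-d_1y'$ is killed by $v_1$ and lies in the torsion free module $v_1^3E_1^{3,q-1}$. Therefore $x=d_1y'$, and $d_2(h^qb)=0$.
\end{proof}

\section{The action of the Morava stabilizer group}\label{sec:action}

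It remains to prove Proposition~\ref{prop:action}.

\subsection{The $2$-series}

By \cite[IV.1]{Silverman}, the coefficients of $F$ are homogeneous polynomials in $a_1$ and $a_3$ with integer coefficients, and
\[[2]_F(z)=2z-a_1z^2-7a_3z^4+\cdots.\]
For $g\in\Sn$, write $\varphi_g(z)=z+t_1z^2+t_2z^3+t_3z^4+\cdots$ and $\tilde a_n=ga_n$. We have
\begin{equation}\label{eq:commute}
\varphi_g\big([2]_{gF}(z)\big)=[2]_F\big(\varphi_g(z)\big).
\end{equation}
The coefficients of $z^2$ and $z^4$ give
\begin{equation}\label{eq:a}
\tilde a_1=a_1+2t_1,\qquad 7(\tilde a_3-a_3)=14t_3+t_1\tilde a_1^2+a_1t_1^2+(2a_1-12\tilde a_1)t_2.
\end{equation}
In $M$ these become the familiar formulas
\begin{equation}\label{eq:v2}
gv_1=v_1,\qquad gv_2=v_2+v_1t_1^2+v_1^2t_1.
\end{equation}

If $g=1+\beta\xi^n$ with $\beta\in\cO$ and $n\ge1$, then $g(z)=z+\beta'(0)z^{2^n}+\cdots$. Recall that $\alpha\equiv1+\omega\xi^2$ modulo $4$. For $g\in\Sy$, we conclude from \eqref{eq:LT} that, modulo $(2,u_1)$,
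\begin{equation}\label{eq:t}
t_1\equiv0\iff g\in1+2\cO,\qquad\text{and}\qquad t_3\equiv\zeta v_2\ \text{ if }g=\alpha.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:action}}

Part (a) follows from \eqref{eq:v2} and \eqref{eq:LT}.

\medskip\noindent\emph{Part (b).}
We work in $M$. If $g\in K$, then $v_1$ divides $t_1$, so $gv_2\equiv v_2$ modulo $v_1^3$ by \eqref{eq:v2}. The power series $\lambda=gw/w$ is thus $1$ modulo $u_1$ and satisfies $\lambda^3\equiv1$ modulo $u_1^3$. Since $1+\lambda+\lambda^2$ is a unit, $\lambda\equiv1$ modulo $u_1^3$. The ring $M/v_1^3$ is generated over $\F_4$ by $v_1$ and $w^{\pm1}$, so $g$ acts trivially on it.

Now take $g=\alpha$. Over $M$, the $2$-series has derivative zero, so it involves only even powers of $z$. Its coefficient of $z^6$ is a combination of $a_1^5$ and $a_1^2a_3$. Modulo $v_1^2$, both $2$-series in \eqref{eq:commute} are therefore equal to a single series
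\[v_1z^2+v_2z^4+\mu z^8+\cdots.\]
Comparing the coefficients of $z^8$ in \eqref{eq:commute} gives
\[\mu+t_1v_2^2\equiv v_1t_3^2+v_2t_1^4+\mu\pmod{v_1^2}.\]
By \eqref{eq:t}, this means that
\begin{equation}\label{eq:t1}
t_1\equiv\zeta^2v_1\pmod{v_1^2}.
\end{equation}
Then \eqref{eq:v2} gives $\alpha v_2-v_2\equiv(\zeta^4+\zeta^2)v_1^3=v_1^3$ modulo $v_1^4$.

\medskip\noindent\emph{Part (c).}
Let $g\in Q_8$. It fixes $\Delta=D^3$, so $gD/D$ is a cube root of unity. This root is $1$, by part (a). Hence $y=gw-w$ satisfies $y^4=v_1^3y$. As $M$ is a domain, $y=c(g)v_1$ with $c(g)\in\F_4$. The function $c$ is a homomorphism which vanishes on $C_2$. If $g\ne\pm1$, then $g^2=-1$. Squares of elements of $1+2\cO$ are $1$ modulo $4$, so $g\notin1+2\cO$. By \eqref{eq:t} and \eqref{eq:v2}, $g$ moves $v_2$, and so $c(g)\neq0$. Thus $c$ is injective on $Q_8/C_2$, a group of order $4$.

\medskip\noindent\emph{Part (d).}
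We work in $E_*$, with $g=\alpha$. By \eqref{eq:a}, both $\tilde a_1^4-a_1^4$ and $24(\tilde a_1\tilde a_3-a_1a_3)$ are congruent to $8(a_1^3t_1+a_1^2t_1^2)$ modulo $16$. So $\alpha c_4-c_4=16B$ for some $B$.

Since $\alpha$ commutes with $C_3$, the element $t_1=(\alpha a_1-a_1)/2$ is a $C_3$-invariant of degree $2$. It is divisible by $u_1$, by \eqref{eq:C3}. Then \eqref{eq:a} gives $\tilde a_3\equiv a_3+2t_3$ modulo $u_1$. Hence, modulo $u_1^2$,
\[16B\equiv-24\big((a_1+2t_1)(a_3+2t_3)-a_1a_3\big)=-48(t_1a_3+a_1t_3+2t_1t_3).\]
The ring $E_*/u_1^2$ has no $2$-torsion, so we may divide by $16$. By \eqref{eq:t} and \eqref{eq:t1},
\[B\equiv t_1a_3+a_1t_3\equiv(\zeta^2+\zeta)v_1v_2=v_1v_2\pmod{(2,u_1^2)}.\]
This completes the proof of Proposition~\ref{prop:action}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
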